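\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec,enumitem}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large\boldmath}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries\boldmath}{\thesubsubsection.}{.5em}{}[.]
\titlespacing{\subsubsection}{0pt}{\topsep}{.5em}
\setlist[itemize]{leftmargin=3.2em,itemsep=1pt}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Ftwo}{\mathbb{F}_2}
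\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}[2]{#1\backslash #2}
\newcommand{\SCub}{\mathsf{SCub}}
\newcommand{\Cub}{\mathsf{Cub}}
\newcommand{\Shift}{\mathsf{Shift}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\scshape Single-set and classical cubical categories:\\[4pt]
a short proof of their equivalence}

\bigskip
\hrule height 1.2pt
\bigskip

\begin{small}
\begin{minipage}{14cm}
\noindent\textbf{Abstract --}
We give a short proof of the theorem of Malbos, Massacrier and Struth that single-set cubical $\omega$-categories are equivalent to classical ones. Both structures amount to a multiple category with a family of isomorphisms, and the symmetries of the first are the successive quotients of the degeneracies of the second. The argument extends to connections and inverses. There it shows that the single-set axioms lack the associativity of connections. We prove the equivalences with this law added, and show that they are false without it.

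\medskip
\noindent\textbf{Keywords --} Cubical $\omega$-categories, single-set categories, multiple categories, connections.

\smallskip
\noindent\textbf{M.S.C. 2020 --} 18N30.
\end{minipage}

\begin{minipage}{12cm}
\renewcommand{\contentsname}{}
\setcounter{tocdepth}{1}
\tableofcontents
\end{minipage}
\end{small}
\end{center}

\section{Introduction}

Cubical categories describe how cubes of any dimension compose along their faces. They go back to Brown and Higgins~\cite{BH81}. With connections, they are equivalent to globular $\omega$-categories by a theorem of Al-Agl, Brown and Steiner~\cite{ABS}, and Lucas~\cite{Lucas} has studied variants with inverses above a given dimension.

Classically, a cubical $\omega$-category has a set $\Cc_n$ of cells for each dimension, and these sets are linked by faces $\partial_i^\alpha$ and degeneracies $\eps_i$. Malbos, Massacrier and Struth~\cite{MMS} have proposed an axiomatisation suited to the Isabelle proof assistant, with a single set $\Sc$ of cells. It has no degeneracies. Instead, symmetries $s_i:\Sc^i\to\Sc^{i+1}$ relate the sets of identities in neighbouring directions. Their main theorem is an equivalence
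\[
\SCub_\omega\simeq\Cub_\omega
\]
between the single-set and the classical notion. Their proof, the only one we know of, constructs a functor in each direction, derives every axiom of either theory from the other, and then constructs two natural isomorphisms. It involves many calculations with words in the symmetries, split into cases by the order of the indices, and uses lemmas proved by machine.

We obtain the same equivalence by a change of variables. If the last degeneracy $\Cc_{n-1}\to\Cc_n$ is regarded as an inclusion, then each $\eps_i$ becomes an isomorphism of multiple categories from $\Sc=\bigcup_n\Cc_n$ onto $\Sc^i$. The only classical axiom not contained in this statement is $\eps_i\eps_j=\eps_{j+1}\eps_i$ for $i\leq j$. The symmetries are isomorphisms of multiple categories too, and the two families determine each other by telescoping:
\[
s_i=\eps_{i+1}\eps_i^{-1},
\qquad
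\eps_i=s_i^{-1}s_{i+1}^{-1}s_{i+2}^{-1}\cdots .
\]
What remains is to compare one relation on the $\eps_i$ with two relations on the $s_i$, which takes a few lines. Each step is reversible, so the axioms are compared only once. We never rearrange words in the symmetries, and we use no result of~\cite{MMS}.

The equivalence is extended to connections and inverses in~\cite[Theorems~3.3.1 and~3.4.1]{MMS}. \emph{These two extensions are false as stated.} Our change of variables matches the single-set axioms for connections with all the classical ones except the associativity law $\Gamma_i^\alpha\Gamma_i^\alpha=\Gamma_{i+1}^\alpha\Gamma_i^\alpha$. We prove both extensions when this law is added on the single-set side, and also when it is dropped on the classical side. We then show that the uncorrected categories are not equivalent by any functor. The machine-checked results of~\cite{MMS}, which do not include the equivalences, are unaffected.

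Several of our ingredients are known. The functors we arrive at are those of~\cite{MMS}, where it is also noted that symmetries give structure-preserving bijections between sets of identities. Multiple categories are due to Ehresmann~\cite{Ehresmann}, and Grandis and Par\'e~\cite{GP} view cubical structures as multiple ones that are invariant under order-preserving renaming of directions. Passing from a graded object to one set of finitely supported elements by a colimit is the method of Pitts~\cite{Pitts}, following Staton, for cubical sets with permutations of coordinates. The relations $\eps_i\eps_j=\eps_{j+1}\eps_i$ present the increasing monoid, whose representations G\"unt\"urk\"un and Snowden~\cite{GS} compare with semi-simplicial vector spaces.

Section~\ref{S:single} recalls the single-set axioms in terms of multiple categories. Section~\ref{S:equiv} recalls the classical axioms and proves the equivalences. The main theorem is proved entirely within Subsection~\ref{SS:main}, connections are treated in Subsection~\ref{SS:conn} and inverses in Subsection~\ref{SS:inv}. Section~\ref{S:indep}, on which these proofs do not depend, shows that the correction is necessary. Section~\ref{S:concl} concludes.

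\section{Single-set cubical categories}
\label{S:single}

This section fixes definitions and notation. Throughout, $\alpha,\beta\in\{-,+\}$, directions $i,j,k$ are positive integers, and an equation between composites includes the assertion that they are defined.

\subsection{Multiple categories}

\subsubsection{Single-set categories}
A \emph{single-set category} is a small category described by its set of arrows~\cite{MacLane}. We write $\delta^-x$ and $\delta^+x$ for the identities at the source and target of $x$. The composite $x\circ y$ is defined exactly when $\delta^+x=\delta^-y$. The identities are the fixed points of either face map $\delta^\alpha$.

\subsubsection{$n$-fold categories}
Let $n\in\Nbb\cup\{\omega\}$. An \emph{$n$-fold category} is a set $\Sc$ with a single-set category structure $(\delta_i^-,\delta_i^+,\circ_i)$ for each direction $i\leq n$ such that, for $i\neq j$,
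\begin{itemize}
\item[(M1)] $\delta_i^\alpha\delta_j^\beta=\delta_j^\beta\delta_i^\alpha$,
\item[(M2)] $\delta_i^\alpha(x\circ_jy)=\delta_i^\alpha x\circ_j\delta_i^\alpha y$ if $x\circ_jy$ is defined,
\item[(M3)] $(w\circ_ix)\circ_j(y\circ_iz)=(w\circ_jy)\circ_i(x\circ_jz)$ if the four inner composites are defined.
\end{itemize}
A \emph{morphism} is a map preserving all faces and composites. Since faces determine composability, bijective morphisms are isomorphisms. We write $\Sc^i$ for the set of identities in direction $i$, and put $\Sc^{i,j}=\Sc^i\cap\Sc^j$ and $\Sc^{>m}=\bigcap_{i>m}\Sc^i$. An $\omega$-fold category is \emph{finitary} if $\Sc=\bigcup_{m\in\Nbb}\Sc^{>m}$.

\subsubsection{Deleting a direction}
For $j\neq i$, let $\del{j}{i}$ be the position of $j$ once $i$ has been deleted:
\[
\del{j}{i}=j\quad\text{if }j<i,
\qquad
\del{j}{i}=j-1\quad\text{if }j>i.
\]
By (M1) and (M2), $\Sc^i$ is closed under the operations in all directions $j\neq i$. \emph{We always regard $\Sc^i$ as an $(n-1)$-fold category by giving direction $j$ the number $\del{j}{i}$}, where $\omega-1=\omega$. An isomorphism $e:\Tc\to\Sc^i$ is therefore a bijection such that
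\begin{equation}
\label{E:iso}
\delta_j^\alpha e=e\,\delta_{\del{j}{i}}^\alpha,
\qquad
e(a\circ_{\del{j}{i}}b)=ea\circ_jeb
\end{equation}
for all $j\neq i$ and composable $a,b$. It maps $\Tc^{\del{j}{i}}$ onto $\Sc^{i,j}$.

\subsection{Symmetries, connections and inverses}

\subsubsection{Symmetries}
A \emph{single-set cubical $\omega$-category} is a finitary $\omega$-fold category $\Sc$ with \emph{symmetries}, that is, isomorphisms $s_i:\Sc^i\to\Sc^{i+1}$, with inverses $\ts_i$, such that
\begin{itemize}
\item[(S1)] $s_i=\id$ on $\Sc^{i,i+1}$,
\item[(S2)] $s_is_j=s_js_i$ on $\Sc^{i,j}$ if $|i-j|\geq2$.
\end{itemize}
With the morphisms that commute with the symmetries, these form the category $\SCub_\omega$.

This is~\cite[2.2.1]{MMS} with the axioms regrouped. Axioms (i)--(iii) there are (M1)--(M3). Axioms (iv) and (v) say that $s_i$ and $\ts_i$ are inverse bijections. Axioms (vi) and (vii) say that $s_i$ takes faces and composites in direction $i+1$ to those in direction $i$, and preserves those in directions $j\neq i,i+1$; with our numbering, this says that $s_i$ is a morphism. Axioms (viii)--(x) are (S1), (S2) and finitarity.

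In~\cite{MMS}, the maps $s_i$, $\ts_i$ and the connections below are defined on all of $\Sc$, but neither axioms nor morphisms involve their values outside the domains given here. Forgetting these values is fully faithful and surjective on objects, and we do so.

\subsubsection{Connections}
\emph{Connections} on $\Sc$ are maps $\gamma_i^\alpha:\Sc^i\to\Sc$ subject to the following axioms~\cite[2.3.1]{MMS}, where $x,y\in\Sc^i$ and $j\neq i,i+1$:
\begin{itemize}
\item[($\gamma$1)] $\delta_i^\alpha\gamma_i^\alpha x=x$, \ $\delta_{i+1}^\alpha\gamma_i^\alpha x=s_ix$ \ and \ $\delta_j^\beta\gamma_i^\alpha x=\gamma_i^\alpha\delta_j^\beta x$,
\item[($\gamma$2)] whenever the composite on the left is defined,
\begin{align*}
\gamma_i^+(x\circ_{i+1}y)&=(\gamma_i^+x\circ_{i+1}s_ix)\circ_i(x\circ_{i+1}\gamma_i^+y),\\
\gamma_i^-(x\circ_{i+1}y)&=(\gamma_i^-x\circ_{i+1}y)\circ_i(s_iy\circ_{i+1}\gamma_i^-y),\\
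\gamma_i^\alpha(x\circ_jy)&=\gamma_i^\alpha x\circ_j\gamma_i^\alpha y,
\end{align*}
\item[($\gamma$3)] $\gamma_i^\alpha=\id$ on $\Sc^{i,i+1}$,
\item[($\gamma$4)] $\gamma_i^+x\circ_{i+1}\gamma_i^-x=x$ \ and \ $\gamma_i^+x\circ_i\gamma_i^-x=s_ix$,
\item[($\gamma$5)] $\gamma_i^\alpha\gamma_j^\beta=\gamma_j^\beta\gamma_i^\alpha$ on $\Sc^{i,j}$ if $|i-j|\geq2$,
\item[($\gamma$6)] $s_{i+1}s_i\gamma_{i+1}^\alpha=\gamma_i^\alpha s_{i+1}$ on $\Sc^{i,i+1}$.
\end{itemize}
With the morphisms that also commute with connections, we obtain the category $\SCub_\omega^\gamma$. We write $\SCub_\omega^{\gamma\sharp}$ for the full subcategory defined by the \emph{associativity law}, which is absent from~\cite{MMS}:
\begin{itemize}
\item[($\gamma$7)] $\gamma_i^\alpha\gamma_{i+1}^\alpha=\gamma_{i+1}^\alpha s_i\gamma_{i+1}^\alpha$ on $\Sc^{i,i+1}$.
\end{itemize}

\subsubsection{Inverses}
\label{SSS:sinv}
For $p\in\Nbb$, the full subcategories $\SCub_{(\omega,p)}^\gamma$ and $\SCub_{(\omega,p)}^{\gamma\sharp}$ are defined by the following condition, for all $n>p$ and $i\leq n$. If $x\in\Sc^{>n}$ and all faces $\delta_j^\alpha x$ with $j\leq n$ and $j\neq i$ are invertible for $\circ_i$, then so is $x$.

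\section{Equivalence with classical cubical categories}
\label{S:equiv}

After recalling the classical axioms, we prove the main theorem and then add connections and inverses in turn.

\subsection{Cubical categories}

The definitions below are those of~\cite[3.1]{MMS}, which follow~\cite{ABS,Lucas}. We omit dimension indices, and the notation $\del{j}{i}$ merges the cases $j<i$ and $j>i$.

\subsubsection{Faces, degeneracies and compositions}
A \emph{classical cubical $\omega$-category} $\Cc$ consists of sets $(\Cc_n)_{n\in\Nbb}$ with, for $1\leq i\leq n$, maps $\partial_i^\alpha:\Cc_n\to\Cc_{n-1}$ and $\eps_i:\Cc_{n-1}\to\Cc_n$ and a partial composition $\star_i$ on $\Cc_n$. For $i\neq j$ and composable $a,b$, one requires:
\begin{itemize}
\item[(C0)] $\partial_i^-$, $\partial_i^+$, $\eps_i$ and $\star_i$ are the source, target, identity and composition of a category with arrows $\Cc_n$ and objects $\Cc_{n-1}$,
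\item[(C1)] $\partial_{\del{j}{i}}^\beta\partial_i^\alpha=\partial_{\del{i}{j}}^\alpha\partial_j^\beta$,
\item[(C2)] $\partial_i^\alpha(a\star_jb)=\partial_i^\alpha a\star_{\del{j}{i}}\partial_i^\alpha b$,
\item[(C3)] $\star_i$ and $\star_j$ satisfy the interchange law (M3),
\item[(C4)] $\partial_j^\alpha\eps_i=\eps_{\del{i}{j}}\partial_{\del{j}{i}}^\alpha$,
\item[(C5)] $\eps_i(a\star_{\del{j}{i}}b)=\eps_ia\star_j\eps_ib$,
\item[(C6)] $\eps_i\eps_{\del{j}{i}}=\eps_j\eps_{\del{i}{j}}$.
\end{itemize}
By (C0), the degeneracies $\eps_i$ are injective. A \emph{functor} is a family of maps preserving all operations. This defines the category $\Cub_\omega$.

\subsubsection{Connections}
\emph{Connections} on $\Cc$ are maps $\Gamma_i^\alpha:\Cc_{n-1}\to\Cc_n$, for $1\leq i<n$, such that, for $j\neq i,i+1$,
\begin{itemize}
\item[($\Gamma$0)] $\partial_i^\alpha\Gamma_i^{-\alpha}=\partial_{i+1}^\alpha\Gamma_i^{-\alpha}=\eps_i\partial_i^\alpha$,
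\item[($\Gamma$1)] $\partial_i^\alpha\Gamma_i^\alpha=\id$, \ $\partial_{i+1}^\alpha\Gamma_i^\alpha=\id$ \ and \ $\partial_j^\beta\Gamma_i^\alpha=\Gamma_{\del{i}{j}}^\alpha\partial_{\del{j}{i}}^\beta$,
\item[($\Gamma$2)] whenever the composite on the left is defined,
\begin{align*}
\Gamma_i^+(a\star_ib)&=(\Gamma_i^+a\star_i\eps_ia)\star_{i+1}(\eps_{i+1}a\star_i\Gamma_i^+b),\\
\Gamma_i^-(a\star_ib)&=(\Gamma_i^-a\star_i\eps_{i+1}b)\star_{i+1}(\eps_ib\star_i\Gamma_i^-b),\\
\Gamma_i^\alpha(a\star_{\del{j}{i}}b)&=\Gamma_i^\alpha a\star_j\Gamma_i^\alpha b,
\end{align*}
\item[($\Gamma$3)] $\Gamma_i^\alpha\eps_i=\eps_i\eps_i$,
\item[($\Gamma$4)] $\Gamma_i^+a\star_{i+1}\Gamma_i^-a=\eps_ia$ \ and \ $\Gamma_i^+a\star_i\Gamma_i^-a=\eps_{i+1}a$,
\item[($\Gamma$5)] $\Gamma_i^\alpha\Gamma_k^\beta=\Gamma_{k+1}^\beta\Gamma_i^\alpha$ if $i<k$,
\item[($\Gamma$6)] $\Gamma_i^\alpha\eps_{\del{j}{i}}=\eps_j\Gamma_{\del{i}{j}}^\alpha$,
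\item[($\Gamma$7)] $\Gamma_i^\alpha\Gamma_i^\alpha=\Gamma_{i+1}^\alpha\Gamma_i^\alpha$.
\end{itemize}
Axiom ($\Gamma$0) is redundant: take sources and targets of the two composites in ($\Gamma$4) and use (C4). With the functors that preserve connections, we obtain the category $\Cub_\omega^\Gamma$. Omitting the associativity law ($\Gamma$7) gives a larger category $\Cub_\omega^{\Gamma\flat}$.

\subsubsection{Inverses}
\label{SSS:cinv}
The full subcategories $\Cub_{(\omega,p)}^\Gamma$ and $\Cub_{(\omega,p)}^{\Gamma\flat}$ are defined by the following condition, for all $n>p$ and $i\leq n$. If $a\in\Cc_n$ and each face $\partial_j^\alpha a$ with $j\neq i$ is invertible for $\star_{\del{i}{j}}$ in $\Cc_{n-1}$, then $a$ is invertible for $\star_i$ in $\Cc_n$.

\subsection{Equivalence for cubical \texorpdfstring{$\omega$}{omega}-categories}
\label{SS:main}

\begin{theorem}[{\cite[Theorem~3.2.1]{MMS}}]
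\label{T:main}
There are mutually quasi-inverse functors
\[
(-)^c:\SCub_\omega\rightleftarrows\Cub_\omega:(-)^s.
\]
\end{theorem}

We compare both categories with a third one, in Lemmas~\ref{L:union} and~\ref{L:telescope}.

\subsubsection{Shifts}
A family of \emph{shifts} on a finitary $\omega$-fold category $\Sc$ is a family of isomorphisms $\eps_i:\Sc\to\Sc^i$ such that
\begin{itemize}
\item[(E1)] $\eps_i=\id$ on $\Sc^{>i-1}$,
\item[(E2)] $\eps_i\eps_j=\eps_{j+1}\eps_i$ if $i\leq j$.
\end{itemize}
Note that (E2) is another way of writing (C6). Finitary $\omega$-fold categories with shifts, and the morphisms that commute with the shifts, form a category $\Shift$.

\begin{lemma}
\label{L:faces}
Let $(\Cc_n)_{n\in\Nbb}$ be sets with injections $\eps_i:\Cc_{n-1}\to\Cc_n$, for $1\leq i\leq n$, that satisfy {\upshape(C6)}. The formulas $\delta_i^\alpha=\eps_i\partial_i^\alpha$ and $\circ_i=\star_i$ define a bijection between
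\begin{enumerate}[label={\upshape\bfseries(\roman*)},itemsep=0pt]
\item structures of classical cubical $\omega$-category with these degeneracies,
\item families of $n$-fold category structures on the sets $\Cc_n$ for which every $\eps_i$ is an isomorphism $\Cc_{n-1}\to(\Cc_n)^i$.
\end{enumerate}
The functors are the families of morphisms of $n$-fold categories that commute with the $\eps_i$.
\end{lemma}

\begin{proof}
Data satisfying (C0) are the same as single-set category structures on $\Cc_n$ whose set of identities $(\Cc_n)^i$ is the image of $\eps_i$. Axiom (C3) is (M3), and (C5) is the second equation of~\eqref{E:iso} for $e=\eps_i$. We replace each remaining axiom by an equivalent one by applying an injective map to both sides.

Applying $\eps_j$ to (C4) and using (C6) gives $\delta_j^\alpha\eps_i=\eps_i\delta_{\del{j}{i}}^\alpha$, the first equation of~\eqref{E:iso}. We may thus assume~\eqref{E:iso}. Applying $\eps_i$ to (C2) then gives (M2). Applying $\eps_i\eps_{\del{j}{i}}=\eps_j\eps_{\del{i}{j}}$ to (C1) gives (M1), because the left-hand side becomes $\eps_i\delta_{\del{j}{i}}^\beta\partial_i^\alpha=\delta_j^\beta\delta_i^\alpha$ and the right-hand side is symmetric. By injectivity again, a family of maps that commutes with the $\eps_i$ commutes with the $\partial_i^\alpha$ if and only if it commutes with the $\delta_i^\alpha$.
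\end{proof}

\begin{lemma}
\label{L:union}
Setting $\Cc_n=\Sc^{>n}$ defines an equivalence $\Shift\to\Cub_\omega$.
\end{lemma}

\begin{proof}
The first $n$ directions make $\Sc^{>n}$ an $n$-fold category. For $i\leq n$, the shift $\eps_i$ takes the directions $>n-1$ to the directions $>n$, so it restricts to an isomorphism $\Sc^{>n-1}\to(\Sc^{>n})^i$. Lemma~\ref{L:faces} yields a classical cubical $\omega$-category, whose last degeneracies $\eps_n:\Cc_{n-1}\to\Cc_n$ are inclusions by (E1). A functor between two such categories commutes with these inclusions, so it is the restriction of a unique map between the unions, and this map is a morphism of $\Shift$. Hence the construction is fully faithful.

Now let $\Cc$ be any object of $\Cub_\omega$. Replace each $\Cc_n$ by its image in the colimit of the injections $\eps_n:\Cc_{n-1}\to\Cc_n$, so that these become inclusions. By Lemma~\ref{L:faces}, $\Cc_{n-1}=(\Cc_n)^n$ as $(n-1)$-fold categories. Therefore $\Sc=\bigcup_n\Cc_n$ is an $\omega$-fold category. A cell of $\Cc_m$ lies in $\Sc^m$ if and only if it lies in $\Cc_{m-1}$, so $\Sc^{>n}=\Cc_n$ for all $n$. Axiom (C6) with $j=n>i$ says that $\eps_i:\Cc_{n-1}\to(\Cc_n)^i$ extends $\eps_i:\Cc_{n-2}\to(\Cc_{n-1})^i$. The union of these isomorphisms is an isomorphism $\eps_i:\Sc\to\Sc^i$. It satisfies (E1) by construction and (E2) by (C6). Hence $\Cc$ comes from an object of $\Shift$.
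\end{proof}

\subsubsection{Telescoping}
\label{SSS:tele}
Let $\Sc$ be a finitary $\omega$-fold category. Call two families of isomorphisms $\eps_i:\Sc\to\Sc^i$ and $s_i:\Sc^i\to\Sc^{i+1}$ \emph{matched} if (E1) holds and $s_i\eps_i=\eps_{i+1}$ for all $i$. Each then determines the other. Indeed, writing $\ts_i=s_i^{-1}$, we have
\begin{equation}
\label{E:tele}
s_i=\eps_{i+1}\eps_i^{-1},
\qquad\qquad
\eps_i=\ts_i\cdots\ts_{n-1}\quad\text{on }\Sc^{>n-1},\text{ for }n\geq i,
\end{equation}
since $\eps_i=\ts_i\cdots\ts_{n-1}\eps_n$ and $\eps_n=\id$ on $\Sc^{>n-1}$.

Suppose that $\Sc$ and $\Tc$ carry matched families. Let $f$ be a map to $\Tc$, defined on $\Sc$ or on some $\Sc^i$ with $i<k$, that commutes with the faces in all directions $j\geq k$. Its domain is preserved by $s_j$, $\eps_j$ and their inverses for $j\geq k$, so~\eqref{E:tele} shows that
\begin{equation}
\label{E:comm}
f\text{ commutes with all }s_j,\ j\geq k
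\quad\Longleftrightarrow\quad
f\text{ commutes with all }\eps_j,\ j\geq k.
\end{equation}

\begin{lemma}
\label{L:telescope}
Matching defines an isomorphism of categories $\SCub_\omega\cong\Shift$.
\end{lemma}

\begin{proof}
Shifts are matched with the isomorphisms $\eps_{i+1}\eps_i^{-1}$. Conversely, let symmetries be given. For $n\geq i$, the isomorphism $\ts_i\cdots\ts_{n-1}:\Sc^n\to\Sc^i$ leaves the directions $>n$ in place, so it restricts to an isomorphism $\Sc^{>n-1}\to(\Sc^{>n})^i$. These restrictions extend one another, as $\ts_n=\id$ on $\Sc^{>n-1}$ by (S1). Their unions are isomorphisms $\eps_i:\Sc\to\Sc^i$ matched with the $s_i$. The two notions of morphism agree by~\eqref{E:comm} with $k=1$.

It remains to show that, for matched families, (E2) is equivalent to (S1) and (S2). Fix $j$, and regard the two sides of (E2) as sequences of maps $\Sc\to\Sc^i$ indexed by $i\leq j$:
\[
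L_i=\eps_i\eps_j,
\qquad
R_i=\eps_{j+1}\eps_i.
\]
We have $L_{i+1}=s_iL_i$, and $s_i$ is injective. So the two sequences agree if and only if $R_j=L_j$ and $R_{i+1}=s_iR_i$ for all $i<j$, that is,
\[
s_j\,\eps_j\eps_j=\eps_j\eps_j
\qquad\text{and}\qquad
\eps_{j+1}s_i\,\eps_i=s_i\eps_{j+1}\,\eps_i\quad(i<j).
\]
Now let $j$ vary. The first condition is (S1), since $\eps_j\eps_j$ has image $\Sc^{j,j+1}$. Since $\eps_i$ has image $\Sc^i$, the second says that $s_i$ commutes with $\eps_{i+2},\eps_{i+3},\dots$. By~\eqref{E:comm} with $f=s_i$ and $k=i+2$, this is (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemmas~\ref{L:telescope} and~\ref{L:union} give an equivalence $(-)^c:\SCub_\omega\to\Cub_\omega$. The colimit in the proof of Lemma~\ref{L:union} gives an object $\Cc^s$ and an isomorphism $\Cc\cong(\Cc^s)^c$, natural in $\Cc$, and hence a quasi-inverse.
\end{proof}

These are the functors of~\cite{MMS}. By~\eqref{E:tele}, the degeneracies and faces of $\Sc^c$ in dimension $n$ are $\ts_i\cdots\ts_{n-1}$ and $s_{n-1}\cdots s_i\delta_i^\alpha$, while the faces and symmetries of $\Cc^s$ are $\eps_i\partial_i^\alpha$ and $\eps_{i+1}\partial_i^-$.

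\subsection{Equivalence for connections}
\label{SS:conn}

\begin{theorem}
\label{T:conn}
The equivalence of Theorem~\ref{T:main} lifts to equivalences
\[
\SCub_\omega^{\gamma}\simeq\Cub_\omega^{\Gamma\flat}
\qquad\text{and}\qquad
\SCub_\omega^{\gamma\sharp}\simeq\Cub_\omega^{\Gamma}.
\]
\end{theorem}

Fix $\Sc$ in $\SCub_\omega$, with shifts $\eps_i$, and write $\partial_i^\alpha=\eps_i^{-1}\delta_i^\alpha$ and $\star_i=\circ_i$. As connections can be transported along isomorphisms, it suffices to give a bijection between connections on $\Sc$ and on $\Sc^c$ that is compatible with morphisms.

\subsubsection{The substitution}
\label{SSS:subst}
For connections on $\Sc^c$, Axiom ($\Gamma$6) with $j=n$ says that $\Gamma_i^\alpha:\Sc^{>n-1}\to\Sc^{>n}$ extends the same connection in the dimension below. So they glue to maps $\Gamma_i^\alpha:\Sc\to\Sc$ satisfying the same axioms. Conversely, such maps restrict to connections on $\Sc^c$: if $a\in\Sc^{>n-1}$ and $j>n>i$, then $\Gamma_i^\alpha a=\Gamma_i^\alpha\eps_{j-1}a=\eps_j\Gamma_i^\alpha a$ lies in $\Sc^j$. We may therefore ignore dimensions.

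Since $\eps_i:\Sc\to\Sc^i$ is bijective, the formula
\[
\Gamma_i^\alpha=\gamma_i^\alpha\eps_i
\]
is a bijection between arbitrary maps $\gamma_i^\alpha:\Sc^i\to\Sc$ and arbitrary maps $\Gamma_i^\alpha:\Sc\to\Sc$. A morphism of $\SCub_\omega$ commutes with the former if and only if it commutes with the latter.

To compare the axioms, we use that $\eps_i\eps_k=\eps_{k+1}\eps_i$ has image $\Sc^{i,k+1}$ for $i\leq k$. For instance, precomposing with $\eps_{i+1}\eps_i$ and using $s_{i+1}\eps_{i+1}\eps_i=\eps_i\eps_{i+1}$ shows that ($\gamma$6) is equivalent to
\begin{equation}
\label{E:six}
s_{i+1}s_i\,\Gamma_{i+1}^\alpha\eps_i=\Gamma_i^\alpha\eps_{i+1}.
\end{equation}

\begin{lemma}
\label{L:six}
Axioms {\upshape($\gamma$1)--($\gamma$6)} imply {\upshape($\Gamma$6)}.
\end{lemma}

\begin{proof}
Let $|i-j|\geq2$ and $x\in\Sc^{i,j}$. By ($\gamma$1), $\gamma_j^\beta x\in\Sc^i$ and $\gamma_i^\alpha x\in\Sc^j$. So ($\gamma$4), ($\gamma$2) and ($\gamma$5) give
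\[
\gamma_i^\alpha s_jx
=\gamma_i^\alpha(\gamma_j^+x\circ_j\gamma_j^-x)
=\gamma_j^+\gamma_i^\alpha x\circ_j\gamma_j^-\gamma_i^\alpha x
=s_j\gamma_i^\alpha x.
\]
By~\eqref{E:comm}, $\gamma_i^\alpha$ commutes with $\eps_j$ for $j\geq i+2$. Hence $\Gamma_i^\alpha\eps_{j-1}=\gamma_i^\alpha\eps_j\eps_i=\eps_j\Gamma_i^\alpha$, which is one half of ($\Gamma$6).

The other half is $\Gamma_{i+1}^\alpha\eps_j=\eps_j\Gamma_i^\alpha$ for $j\leq i$, an equation between maps into $\Sc^j$ by ($\gamma$1). For $j=i$, the injective map $s_{i+1}s_i$ turns it into~\eqref{E:six}, by the first half. For $j<i$, the injective map $s_j$ commutes with $\gamma_{i+1}^\alpha$ and $\eps_{i+1}$, so it turns the equation for $j$ into that for $j+1$. The claim follows by descending induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conn}]
By Lemma~\ref{L:six}, ($\Gamma$6) holds under either list of axioms, so we assume it. Then ($\gamma$6) holds, as both sides of~\eqref{E:six} equal $\eps_{i+2}\Gamma_i^\alpha$. In the other axioms we substitute $x=\eps_ia$ and $y=\eps_ib$, so that $s_ix=\eps_{i+1}a$ and $x\circ_jy=\eps_i(a\star_{\del{j}{i}}b)$ for $j\neq i$.

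\begin{enumerate}[label={\bfseries(\roman*)}]
\item The equations of ($\gamma$1) become those of ($\Gamma$1) with the injective maps $\eps_i$, $\eps_{i+1}$ and $\eps_j$ applied to them, respectively. For the third, note that
$\gamma_i^\alpha\delta_j^\beta\eps_i
=\Gamma_i^\alpha\eps_{\del{j}{i}}\partial_{\del{j}{i}}^\beta
=\eps_j\Gamma_{\del{i}{j}}^\alpha\partial_{\del{j}{i}}^\beta$.

\item Axiom ($\gamma$4) becomes ($\Gamma$4), which entails ($\Gamma$0). Axiom ($\gamma$3), precomposed with $\eps_i\eps_i$, is ($\Gamma$3).

\item The last equation of ($\gamma$2) becomes that of ($\Gamma$2). The first two equations of either axiom express $\Gamma_i^+(a\star_ib)$ and $\Gamma_i^-(a\star_ib)$ as composites of the arrays
\[
\begin{bmatrix}\Gamma_i^+a&\eps_ia\\ \eps_{i+1}a&\Gamma_i^+b\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}\Gamma_i^-a&\eps_{i+1}b\\ \eps_ib&\Gamma_i^-b\end{bmatrix},
\]
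with rows in direction $i$ and columns in direction $i+1$. Axiom ($\gamma$2) composes the columns first, and ($\Gamma$2) the rows. By (i) and (ii) we may assume ($\Gamma$0) and ($\Gamma$1). Adjacent entries are then composable, along $a$, $b$ or $\eps_i\partial_i^+a=\eps_i\partial_i^-b$, so the two readings agree by (M3).

\item For $i<k$, precompose ($\gamma$5) for $j=k+1$ with $\eps_{k+1}\eps_i=\eps_i\eps_k$. By ($\Gamma$6), its two sides become
$\gamma_i^\alpha\Gamma_{k+1}^\beta\eps_i=\Gamma_i^\alpha\Gamma_k^\beta$ and
$\gamma_{k+1}^\beta\Gamma_i^\alpha\eps_k=\Gamma_{k+1}^\beta\Gamma_i^\alpha$.
This is ($\Gamma$5).
\end{enumerate}
This proves the first equivalence. Finally, $\gamma_{i+1}^\alpha\eps_{i+1}\eps_i=\eps_i\Gamma_i^\alpha$ by ($\Gamma$6). So ($\gamma$7), precomposed with $\eps_{i+1}\eps_i$, is ($\Gamma$7), which proves the second.
\end{proof}

\subsection{Equivalence for inverses}
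\label{SS:inv}

\begin{theorem}
\label{T:inv}
For every $p\in\Nbb$, the equivalences of Theorem~\ref{T:conn} restrict to
\[
\SCub_{(\omega,p)}^{\gamma}\simeq\Cub_{(\omega,p)}^{\Gamma\flat}
\qquad\text{and}\qquad
\SCub_{(\omega,p)}^{\gamma\sharp}\simeq\Cub_{(\omega,p)}^{\Gamma}.
\]
\end{theorem}

\begin{proof}
As in~\cite{MMS}, we use uniqueness of inverses. If $j\neq i$ and $x\in\Sc^j$ has a $\circ_i$-inverse $y$, then $\delta_j^-y$ is also one, by (M1) and (M2), so $y\in\Sc^j$. Hence, for distinct $i,j\leq n$, invertibility for $\circ_i$ within $\Sc^{>n}$ or $(\Sc^{>n})^j$ is the same as invertibility in $\Sc$. The isomorphism $\eps_j:\Sc^{>n-1}\to(\Sc^{>n})^j$ takes $\partial_j^\alpha x$ to $\delta_j^\alpha x$ and $\star_{\del{i}{j}}$ to $\circ_i$. So condition~\ref{SSS:sinv} on $\Sc$ is condition~\ref{SSS:cinv} on $\Sc^c$.
\end{proof}

\section{Independence of the associativity law}
\label{S:indep}

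A derivation of ($\Gamma$7) from ($\gamma$1)--($\gamma$6) appears in the last line of~\cite[Appendix~A.3]{MMS}. Its first equality replaces $\gamma_i^\alpha\ts_i\ts_{i+1}$ by $\ts_i\ts_{i+1}\gamma_i^\alpha$, which the axioms do not allow. We show that this cannot be repaired without changing the axioms.

\subsection{Non-associative connections}

\subsubsection{A polynomial model}
Let $\Pc=\Ftwo[t_1,t_2,\dots]$; we keep minus signs for readability. Let $\delta_i^-$ and $\delta_i^+$ substitute $0$ and $1$ for $t_i$, so that $\Pc^i$ consists of the polynomials without $t_i$. Put
\[
x\circ_iy=x+y-z\qquad\text{when }\delta_i^+x=z=\delta_i^-y.
\]
This is the standard groupoid structure on a reflexive graph of abelian groups, attributed to Grothendieck in~\cite{BH03}; the inverse of $x$ is $\delta_i^-x+\delta_i^+x-x$. Axioms (M1)--(M3) hold because the faces are linear and commute for distinct directions. Let $s_i$ rename $t_{i+1}$ as $t_i$. These renamings are isomorphisms satisfying (S1) and (S2), so $\Pc$ lies in $\SCub_\omega$.

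The polynomial $m(u,v)=uv+uv(1-u)(1-v)$ satisfies $m(u,1)=m(1,u)=u$ and $m(u,0)=m(0,u)=0$. For $x\in\Pc^i$, define
\[
\gamma_i^+x=x\,[\,t_{i+1}:=m(t_i,t_{i+1})\,],
\qquad
\gamma_i^-x=x+s_ix-\gamma_i^+x.
\]

\begin{proposition}
\label{P:model}
The structure $\Pc$ lies in $\SCub_{(\omega,p)}^\gamma$ for every $p$, and violates {\upshape($\gamma$7)}.
\end{proposition}

\begin{proof}
For $x\in\Pc^i$ we have
\[
\delta_i^\alpha\gamma_i^\alpha x=x,
\qquad
\delta_{i+1}^\alpha\gamma_i^\alpha x=s_ix,
\qquad
\delta_i^{-\alpha}\gamma_i^\alpha x=\delta_{i+1}^{-\alpha}\gamma_i^\alpha x=\delta_{i+1}^{-\alpha}x.
\]
This follows from the boundary values of $m$ for $\alpha=+$, and then by subtraction for $\alpha=-$. Each $\gamma_i^\alpha$ is a linear combination, with coefficients summing to $1$, of substitutions involving only $t_i$ and $t_{i+1}$. This gives the last equations of ($\gamma$1) and ($\gamma$2), as well as ($\gamma$3) and ($\gamma$5). Axiom ($\gamma$6) holds by renaming variables. Both equations of ($\gamma$4) reduce to $\gamma_i^+x+\gamma_i^-x=x+s_ix$. If $x,y\in\Pc^i$ and $\delta_{i+1}^+x=z=\delta_{i+1}^-y$, the first two right-hand sides in ($\gamma$2) are
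\[
\gamma_i^+x\circ_i(x+\gamma_i^+y-z)
\qquad\text{and}\qquad
(\gamma_i^-x+y-z)\circ_i\gamma_i^-y.
\]
These are composites along $x$ and $y$, respectively, so they equal $\gamma_i^\alpha x+\gamma_i^\alpha y-z=\gamma_i^\alpha(x\circ_{i+1}y)$. Thus ($\gamma$1)--($\gamma$6) hold. Every cell is invertible in every direction, so~\ref{SSS:sinv} holds too.

For $i=1$ and $\alpha=+$, the two sides of ($\gamma$7) send $t_3$ to
\begin{equation}
\label{E:assoc}
m(m(t_1,t_2),t_3)
\qquad\text{and}\qquad
m(t_1,m(t_2,t_3)).
\end{equation}
Their degrees in $t_1$ are $4$ and $2$.
\end{proof}

\subsection{Non-existence of an equivalence}

By Proposition~\ref{P:model}, the functor $(-)^{c\Gamma}$ of~\cite{MMS} does not take values in $\Cub_\omega^\Gamma$. No other functor can take its place.

\begin{proposition}
\label{P:noequiv}
The categories $\SCub_\omega^\gamma$ and $\Cub_\omega^\Gamma$ are not equivalent. Neither are $\SCub_{(\omega,p)}^\gamma$ and $\Cub_{(\omega,p)}^\Gamma$, for any $p$.
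\end{proposition}

\begin{proof}
In all these categories, finite products are computed on cells. An equivalence would induce an additive equivalence between the categories of abelian group objects.

We use two published results. First, $\Cub_\omega^\Gamma$ is equivalent to the category of strict globular $\omega$-categories~\cite{ABS}. Second, globular $\omega$-groupoids internal to abelian groups are equivalent to non-negatively graded chain complexes~\cite{BH03}. Every category internal to abelian groups is a groupoid. So $\Cub_\omega^\Gamma$ and $\Cub_{(\omega,p)}^\Gamma$ have the same abelian group objects, and these are equivalent to chain complexes. A complex with endomorphism ring $\Ftwo$ is an indecomposable complex of $\Ftwo$-vector spaces. It is therefore $\Ftwo$ in one degree or $\id:\Ftwo\to\Ftwo$ in two adjacent degrees, and its subobjects are totally ordered. We show that this conclusion fails on the single-set side.

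Call a subspace of $\Pc$ \emph{stable} if it is closed under the faces and under $s_i$, $\ts_i$ and $\gamma_i^+$ on their domains. It is then closed under composites, inverses and $\gamma_i^-$. All these operations are linear, so it is an abelian group object of each $\SCub_{(\omega,p)}^\gamma$. Let $\Xc$ be the smallest stable subspace containing $t_1$.

Consider the polynomials that have degree at most $1$ whenever all variables but one are set to $0$ or $1$. By the boundary values of $m$ they form a stable subspace, which thus contains $\Xc$. An additive endomorphism $f$ of $\Xc$ sends $t_1$ to an element of $\Xc\cap\Ftwo[t_1]$ killed by $\delta_1^-$, hence to $\lambda t_1$ for some $\lambda\in\Ftwo$. The kernel of $f-\lambda$ is stable, so $f=\lambda$. The endomorphism ring of $\Xc$ is therefore $\Ftwo$.

Yet $\Xc$ has two non-zero stable subspaces with zero intersection. One consists of the constants, as $1=\delta_1^+t_1$. The other consists of the elements of $\Xc$ that vanish whenever all variables are set to $0$ or $1$. It contains the difference of the polynomials~\eqref{E:assoc}. So the subobjects of $\Xc$ are not totally ordered.
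\end{proof}

\section{Conclusion}
\label{S:concl}

A cubical $\omega$-category is a finitary multiple category that is coherently isomorphic to each of its parts $\Sc^i$. The classical axioms record these isomorphisms, and the single-set axioms record their successive quotients. This accounts for the equivalence $\SCub_\omega\simeq\Cub_\omega$, and it reduces the comparison of connections to the substitution $\Gamma_i^\alpha=\gamma_i^\alpha\eps_i$.

To recover the connections of Al-Agl, Brown and Steiner, the single-set theory needs the further axiom ($\gamma$7). It has the same shape as ($\gamma$6), and everything derived from the original axioms remains valid once it is added.

\end{document}
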